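\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}

\title{On the complexity barrier for Razborov's flag algebra calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
Let $b_m(\F)$ be the best upper bound on the Tur\'an density $\pi(\F)$ that the flag algebra calculus gives using 3-graphs on $m$ vertices. We show that $b_m(\F)$ exceeds the density of any $\F$-free iterated blow-up by an inverse polynomial in $m$. In particular, for some $c>0$ and all $m\geq 3$,
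\[ b_m(K_4^-)\geq 2/7+cm^{-12}, \qquad b_m(C_5)\geq 2\sqrt3-3+cm^{-12},\]
\[ b_m(J_4)\geq 1/2+cm^{-12} \quad\text{and}\quad b_m(K_4^-,C_5)\geq 1/4+cm^{-12}.\]
The same method bounds the rate of convergence in Tur\'an's own problems:
\[ b_m(K_4)\geq 5/9+cm^{-6} \quad\text{and}\quad b_m(K_5)\geq 3/4+cm^{-6}.\]
This proves, in quantitative form, the `complexity barrier' predicted by Falgas-Ravry and Vaughan. Since $b_m-\pi=O(1/m)$ for these problems, the convergence is polynomial whenever the conjectured density is correct. We also show that adding the degree regularity given by Razborov's differential method does not produce an exact proof of any of the six conjectures.
\end{abstract}

\section{Introduction}

Razborov's flag algebra calculus~\cite{Raz07} is the main source of upper bounds in extremal 3-graph theory. For each $m$ it provides a semi-definite program whose value $b_m(\F)$ is at least $\pi(\F)$, and for many families a small value of $m$ already gives equality~\cite{FRV,Raz10}. For the best known problems in the area, the computed bounds come close to the conjectured values without reaching them, and much effort goes into solving larger programs~\cite{Jeong,LV}.

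Falgas-Ravry and Vaughan~\cite[Section 4.1]{FRV} predicted that no amount of computation would close these gaps. They gave heuristic reasons for two groups of problems: those for which an iterated blow-up is believed to be extremal ($K_4^-$, $C_5$, $J_4$ and the pair $K_4^-,C_5$), and those believed to be unstable ($K_4$, $K_5$ and the bipartite links problem of Erd\H{o}s and S\'os). The Erd\H{o}s--S\'os conjecture has since been disproved by Yang~\cite{Yang}.

In this paper, we prove the prediction for the other six problems, with an explicit rate. In Section 3.1 we show that if \emph{any} $\F$-free iterated blow-up has density $\alpha$, then
\[ b_m(\F)\geq \alpha+cm^{-12}. \]
This applies to solved problems as well. For instance, Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP2} proved that $\pi(K_4,C_5)=2\sqrt3-3$, and we obtain unconditionally
\[ cm^{-12}\leq b_m(K_4,C_5)-\pi(K_4,C_5)\leq C/m. \]
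In Sections 3.2 and 3.3 we prove
\[ b_m(K_\ell)\geq 1-\frac{4}{(\ell-1)^2}+c_\ell m^{-6} \quad\text{and}\quad b_m(\text{odd cycle in link},F_{3,2})\geq \frac14+cm^{-6}. \]
The second bound concerns the version of the Erd\H{o}s--S\'os conjecture for independent neighbourhoods proposed in~\cite{FRV}. In Section 3.4 we rule out exact proofs that also use the regularity of extremal graphs, as the recent bound for $K_4$ in~\cite{Jeong} does.

It was known that sums of squares cannot prove every true density inequality. Hatami and Norine~\cite{HN} established this for graphs, and Blekherman, Raymond, Singh and Thomas~\cite{BRST} gave small explicit examples. Li and Liu~\cite{LL} showed that comparing a Tur\'an density with a given rational is undecidable, which implies that some finite families have no exact flag algebra proof. These results do not address the classical small families, or how close the calculus can come for them.

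Our argument has two ingredients. The first is a comparison of orders of vanishing, a standard way of obstructing sums of squares. Here it is a relative of the zero eigenvector conditions of Baber~\cite{Baber}. The second is the use of Chebyshev's inequality to turn such an obstruction into a degree bound, an idea we take from Stengle~\cite{Stengle}. What is new is a local modification of the extremal constructions whose cost no sum of squares can account for. No computer is used. We stress that we do not determine any new Tur\'an density: our results are about the method.

Section 2 recalls the calculus and proves our main lemmas, Section 3 contains the results, and Section 4 discusses their scope and some open problems.

\section{The flag algebra calculus}

\subsection{Some notation and definitions}

We follow the notation of~\cite{FRV}. Thus $K_\ell$ is the complete 3-graph on $\ell$ vertices and $C_5=([5],\{123,234,345,451,512\})$. The 3-graphs $K_4^-$ and $C_5^-$ are obtained from $K_4$ and $C_5$ by deleting an edge. The 3-graph $J_4$ consists of the six triples of $[5]$ containing $5$, and $F_{3,2}=([5],\{123,124,125,345\})$. We write $d(H)$ for the edge density of $H$.

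It is convenient to describe constructions in the limit. A \emph{model} $W=(\Omega,\mu,E)$ is a standard Borel probability space with a symmetric Borel set $E\subseteq\Omega^3$ of \emph{edges}. A tuple $x\in\Omega^n$ defines a 3-graph $G(x)$ on $[n]$, in which $ijk$ is an edge when $(x_i,x_j,x_k)\in E$. Entries of $x$ may repeat, so a finite model is a blow-up of a possibly degenerate 3-graph.

The model is \emph{$\F$-free} if $G(x)$ is $\F$-free for every $n$ and $\mu^n$-almost every $x$. This property is preserved by deleting edges, and by replacing $\mu$ with a probability measure absolutely continuous with respect to it. The \emph{density} of $W$ is $d(W)=\mu^3(E)$, and the \emph{degree} of a point $v$ is
\[ \deg_W(v)=\mu^2\{(y,z):(v,y,z)\in E\}. \]
We call $W$ \emph{regular} if its degree is constant almost everywhere.

A \emph{flag function} with $s$ \emph{roots} and $l$ \emph{free points} is an expression
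\[ f(W;x)=\E_{y\sim\mu^l}\,\phi(G(x,y)), \qquad x\in\Omega^s, \]
where $\phi$ is a real function on the labelled 3-graphs with vertex set $[s+l]$. Any linear combination of flag densities of one type has this form.

\subsection{Certificates}

A \emph{flag algebra bound of order $m$} is a number $b=\max_H\,(d(H)+a_H)$, as in~\cite[Section 2.2]{FRV}. Here $H$ ranges over the $\F$-free 3-graphs on $m$ vertices, and
\[ a_H=\sum_i\sum_{F,F'}(Q_i)_{F,F'}\,d_{F,F'}(H), \]
where each $Q_i$ is a positive semi-definite matrix indexed by the flags of one type and $d_{F,F'}(H)$ is the flag pair density. We let $b_m(\F)$ be the infimum of these bounds over all choices of types, flags and matrices. We need only the following standard consequence.

\begin{lemma}\label{cert}
Let $b$ be a flag algebra bound of order $m$ for $\F$. There are flag functions $f_1,\dots,f_N$, where $f_i$ has $s_i$ roots and $l_i$ free points and $s_i+2l_i\leq m$, such that every $\F$-free model satisfies
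\begin{equation}\label{sos}
b-d(W)=\Sigma(W), \qquad\text{where}\qquad \Sigma(W)=\sum_{i=1}^N\E_{x\sim\mu^{s_i}}f_i(W;x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_H(W)$ be the probability that $m$ random points induce a copy of $H$. Then
\[ b-d(W)=\sum_H d_H(W)\,a_H+\sum_H d_H(W)\,\bigl(b-d(H)-a_H\bigr). \]
For a flag $F$, let $p_F(x)$ be the probability that the roots $x$, together with the appropriate number of random points, induce $F$. Disjoint sets of sample points are independent, so $\sum_H d_H(W)d_{F,F'}(H)=\E_x p_F(x)p_{F'}(x)$. The first sum is therefore a sum of terms $\E_x\, p(x)^TQ_i\,p(x)$, and diagonalising the $Q_i$ puts it in the required form. The second sum has nonnegative coefficients, so it is the mean square of a flag function with $m$ roots and no free points.
\end{proof}

For comparison with our lower bounds, we record the well-known trivial upper bound.

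\begin{proposition}\label{trivial}
If in every member of $\F$ each pair of vertices lies in an edge, then $b_m(\F)\leq\pi(\F)+O(1/m)$.
\end{proposition}

\begin{proof}
Taking all $Q_i=0$ gives $b_m(\F)\leq\ex(m,\F)/\binom m3$. Blow-ups of $\F$-free 3-graphs are $\F$-free, so $6\ex(m,\F)/m^3\leq\pi(\F)$.
\end{proof}

\subsection{An example}

This subsection is motivation only. Suppose that (\ref{sos}) held with $b=2/7$ for $\F=\{K_4^-\}$. Then every $f_i$ would vanish on the iterated blow-up of density $2/7$. Take a part $S$ deep in the iteration, of measure $t$, and delete the edges inside it. The left side of (\ref{sos}) becomes $2t^3/7$.

On the right side, a sample notices the deletion only if three of its points lie in $S$. If $j\leq2$ roots lie in $S$, then $f_i$ changes by $O(t^{3-j})$, and such roots contribute $O(t^j\cdot t^{2(3-j)})=O(t^4)$. Four or more roots in $S$ also contribute $O(t^4)$. Three roots in $S$ now form a non-edge. But $S$ contained non-edges before the deletion, $f_i$ vanished on them, and from outside $S$ they all look the same. So here $f_i=O(t)$, and the contribution is $O(t^5)$. The right side is thus $O(t^4)$, which is absurd for small $t$.

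\subsection{Hidden patches}

A \emph{patch} consists of disjoint spaces $O$ and $S$, a probability measure $\omega$ on $O$, two probability measures $\nu,\nu'$ on $S$, and two edge sets $E,E'$ on $O\cup S$ that agree on all triples with a point in $O$. For $t\in[0,1]$ it defines the models
\[ W_t=\bigl(O\cup S,\ (1-t)\omega+t\nu,\ E\bigr), \qquad W'_t=\bigl(O\cup S,\ (1-t)\omega+t\nu',\ E'\bigr). \]
The patch is \emph{$\F$-free} if all these models are.

The \emph{view} of a tuple $x\in S^j$, $j\leq3$, records the following:
\begin{itemize}
\item for each $a$, the set of pairs in $O^2$ forming an edge with $x_a$ (the \emph{link of $x_a$ in $O$});
\item for each $a<a'$, the set of points of $O$ forming an edge with $x_a,x_{a'}$;
\item when $j=3$, whether $x$ is an edge.
\end{itemize}
For any tuple $o$ from $O$, the 3-graph $G(x,o)$ is determined by $o$ and the view of $x$. We assume throughout that there are finitely many views. The \emph{profile} of $x\in S$ is the distribution of the view of $(x,y)$ for random $y\in S$. It determines the view of $x$.

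Views and profiles are computed either with $(\nu,E)$ or with $(\nu',E')$, and we call these \emph{old} and \emph{new}. For $K\geq1$, the patch is \emph{$K$-hidden} if:
\begin{enumerate}
\item[(H1)] the view of a random pair has the same old and new distribution;
\item[(H2)] the new distribution of the profile of a random point is at most $K$ times the old one;
\item[(H3)] the new distribution of the view of a random triple is at most $K$ times the old one.
\end{enumerate}
The \emph{loss} of the patch is $\beta=\nu^3(E)-\nu'^3(E')$. By (H1), triples with a point in $O$ contribute equally to the two densities, so
\begin{equation}\label{loss}
d(W'_t)=d(W_t)-\beta t^3 .
\end{equation}

\begin{lemma}\label{compare}
Let $\Sigma$ be as in (\ref{sos}), with $s_i+2l_i\leq m$ for all $i$. For every $K$-hidden patch there is a polynomial $D$ of degree at most $m$, divisible by $t^4$, such that for all $t\in[0,1]$,
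\begin{align}
0\leq D(t)&\leq 2\Sigma(W'_t)+2K\Sigma(W_t), \label{Dup}\\
\Sigma(W'_t)&\leq 2K\Sigma(W_t)+2D(t). \label{Dlow}
\end{align}
Moreover $D(t)\leq Ct^4$ on $[0,1]$, where $C$ depends only on the $f_i$.
\end{lemma}

\begin{proof}
Fix $i$ and a set $J\subseteq[s_i]$ of size $j$. Choose the roots $o$ outside $J$ independently from $\omega$, and the roots $x'$ in $J$ independently from $\nu'$. If $j\leq3$, we also choose a tuple $x\in S^j$ matched to $x'$, as follows. For $j=1$, draw $x$ from $\nu$, conditioned on its old profile being the new profile of $x'$. For $j=2,3$, draw $x$ from $\nu^j$, conditioned on its old view being the new view of $x'$. By (H1)--(H3) this is almost surely well defined, and the distribution of $x$ is at most $K\nu^j$. None of these choices depends on $t$. Put
\[ u=f_i(W'_t;o,x'), \qquad v=\begin{cases} f_i(W_t;o,x) & \text{if } j\leq3,\\ 0 & \text{if } j\geq4.\end{cases} \]
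For a family $w$ of random variables indexed by the pairs $(i,J)$, write
\[ \|w\|^2=\sum_i\sum_{J\subseteq[s_i]}t^{|J|}(1-t)^{s_i-|J|}\,\E w^2 . \]
Conditioning on which roots fall in $S$ shows that $\|u\|^2=\Sigma(W'_t)$ and $\|v\|^2\leq K\Sigma(W_t)$. Define $D(t)=\|u-v\|^2$. Then (\ref{Dup}) and (\ref{Dlow}) follow from $(a+a')^2\leq2a^2+2a'^2$.

Next, condition on the set $L$ of free points that fall in $S$. This writes $u$ and $v$ as
\[ u=\sum_{L\subseteq[l_i]}t^{|L|}(1-t)^{l_i-|L|}u_L, \qquad v=\sum_{L\subseteq[l_i]}t^{|L|}(1-t)^{l_i-|L|}v_L, \]
where $u_L$ and $v_L$ are independent of $t$ and bounded in terms of $f_i$. Hence $D$ is a polynomial of degree at most $\max_i(s_i+2l_i)\leq m$. Furthermore $u_L=v_L$ in each of the following cases:
\begin{itemize}
\item $j=0$ and $|L|\leq2$, by (H1);
\item $j=1$ and $|L|\leq1$, since $x$ and $x'$ have the same profile;
\item $j\in\{2,3\}$ and $L=\emptyset$, since $x$ and $x'$ have the same view.
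\end{itemize}
For $j=0,1,2,3$ the difference $u-v$ is therefore divisible by $t^3,t^2,t,t$ respectively, and the corresponding term of $D$ is divisible by $t^6,t^5,t^4,t^5$. The terms with $j\geq4$ contain the factor $t^j$. This proves that $t^4$ divides $D$. The bounds on $u_L$ and $v_L$ give $D(t)\leq Ct^4$.
\end{proof}

The constant $C$ is of no use for a quantitative result, since we have no control over the $f_i$. Instead we use the fact that (\ref{sos}) also holds when $S$ is large. Recall Chebyshev's inequality~\cite{Rivlin}: a real polynomial of degree at most $m$ that is bounded by $1$ in absolute value on $[-1,1]$ is bounded by $(|z|+\sqrt{z^2-1})^m$ at each real $z$ with $|z|\geq1$. Mapping $[m^{-2},1]$ affinely onto $[-1,1]$, we deduce that for $m\geq3$ and $\deg h\leq m$,
\begin{equation}\label{cheb}
\max_{[0,1]}|h|\ \leq\ \Bigl(\frac{m+1}{m-1}\Bigr)^m\max_{[m^{-2},1]}|h|\ \leq\ 8\max_{[m^{-2},1]}|h| .
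\end{equation}

\begin{lemma}\label{main}
Let $m\geq3$, $\gamma\in\{2,3\}$ and $A\geq0$. Take an $\F$-free $K$-hidden patch with loss $\beta>0$, and let
\[ 0<q\leq\frac{\beta}{130K(A+2)}\,m^{-2(4-\gamma)}. \]
If $d(W_q)=\alpha$ and $d(W_t)\geq\alpha-At^\gamma$ for all $t\in[q,1]$, then
\[ b_m(\F)\geq\alpha+\frac{\beta q^3}{4K}. \]
\end{lemma}

\begin{proof}
Suppose that $b=\alpha+\varepsilon$ is a flag algebra bound of order $m$ with $\varepsilon<\beta q^3/(4K)$. Take $\Sigma$ from Lemma~\ref{cert} and $D$ from Lemma~\ref{compare}. By (\ref{sos}) and (\ref{loss}), we have $\Sigma(W_q)=\varepsilon\geq0$ and $\Sigma(W'_q)=\varepsilon+\beta q^3$. So (\ref{Dlow}) gives
\[ D(q)\geq\beta q^3/4. \]
For $t\in[q,1]$ we have $\varepsilon\leq t^\gamma$ and $\beta t^3\leq t^\gamma$. Hence $\Sigma(W_t)\leq(A+1)t^\gamma$ and $\Sigma(W'_t)\leq(A+2)t^\gamma$, and (\ref{Dup}) gives
\[ 0\leq D(t)\leq4K(A+2)t^\gamma. \]
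Since $q\leq m^{-2}$, the polynomial $h=D/t^4$ is bounded by $4K(A+2)m^{2(4-\gamma)}$ on $[m^{-2},1]$. By (\ref{cheb}),
\[ \frac{\beta}{4q}\leq h(q)\leq32K(A+2)\,m^{2(4-\gamma)}, \]
which contradicts the choice of $q$.
\end{proof}

\section{Results}

\subsection{Iterated blow-ups}

A set $S$ in a model is a \emph{module} if all its points have the same link in $\Omega\setminus S$, and all its pairs form edges with the same points of $\Omega\setminus S$. Its \emph{inner density} is $\mu^3(E\cap S^3)/\mu(S)^3$. We call a model \emph{iterated} if, for some $\delta>0$, it has modules $S_1,S_2,\dots$ with inner densities in $[\delta,1-\delta]$ such that
\[ \mu(S_1)\geq\delta, \qquad \mu(S_{k+1})\geq\delta\mu(S_k), \qquad \mu(S_k)\to0 . \]
Any construction of density strictly between $0$ and $1$ that is repeated inside one or more of its parts has this property.

\begin{theorem}\label{iterated}
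If there is an $\F$-free iterated model of density $\alpha$, then for some $c>0$ and all $m\geq3$,
\[ b_m(\F)\geq\alpha+cm^{-12}. \]
\end{theorem}

\begin{proof}
If some $\F$-free model has density greater than $\alpha$, this is immediate from (\ref{sos}). So assume there is none, and let $W$ be the iterated model. Put $c_0=\delta^2/1040$. Let $S$ be the first $S_k$ whose measure $q$ is at most $c_0m^{-4}$, so that $q\geq\delta c_0m^{-4}$.

Let $O=\Omega\setminus S$, let $\omega$ and $\nu=\nu'$ be the normalised restrictions of $\mu$ to $O$ and $S$, and let $E'=E\setminus S^3$. This is an $\F$-free patch with $W_q=W$ and loss $\beta\in[\delta,1-\delta]$. As $S$ is a module, there is just one view of a pair and one profile, so (H1) and (H2) hold. There are two views of a triple, namely edge and non-edge. The latter has new probability $1$ and old probability $1-\beta\geq\delta$. So the patch is $K$-hidden with $K=1/\delta$.

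The function $p(t)=d(W_t)$ has the form $\sum_{j=0}^3\binom3jp_jt^j(1-t)^{3-j}$ with $p_j\in[0,1]$, whence $|p''|\leq12$ on $[0,1]$. By our assumption it attains its maximum $\alpha$ at the interior point $q$. Thus for $t\in[q,1]$,
\[ p(t)\geq\alpha-6(t-q)^2\geq\alpha-6t^2. \]
Lemma~\ref{main}, with $\gamma=2$ and $A=6$, now gives $b_m(\F)\geq\alpha+\delta^2q^3/4$.
\end{proof}

We apply this to two familiar kinds of construction.

\begin{construction}\label{conH}
Let $H$ be a 3-graph with $n$ vertices and at least one edge. Give $V(H)^{\mathbb N}$ the uniform product measure. Three sequences form an edge if, in the first coordinate where they are not all equal, their entries form an edge of $H$. The density is $6e(H)/(n^3-n)$. The sequences with a given prefix of length $k$ form a module of measure $n^{-k}$ with the same inner density.
\end{construction}

\begin{construction}[Mubayi, R\"odl~\cite{MR}]\label{conMR}
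Let $\rho=(\sqrt3-1)/2$, and give $j\in\{1,2,\dots\}$ measure $\mu_j=(1-\rho)\rho^{j-1}$. The edges are the triples $(i,i,j)$ with $i<j$, in any order. Since $2\rho(1+\rho)=1$, every point $j$ has degree
\[ \sum_{i<j}\mu_i^2+2\mu_j\rho^j=\frac{1-\rho}{1+\rho}=2\sqrt3-3. \]
The set $\{j:j>k\}$ is a module of measure $\rho^k$ and inner density $2\sqrt3-3$.
\end{construction}

\begin{theorem}\label{four}
For some $c>0$ and all $m\geq3$,
\begin{align*}
b_m(K_4^-)&\geq2/7+cm^{-12}, & b_m(C_5)&\geq2\sqrt3-3+cm^{-12},\\
b_m(J_4)&\geq1/2+cm^{-12}, & b_m(K_4^-,C_5)&\geq1/4+cm^{-12}.
\end{align*}
\end{theorem}

\begin{proof}
Construction~\ref{conH} is $K_4^-$-free when $H$ is the 3-graph $H_6$ of Frankl and F\"uredi~\cite{FF}, which has six vertices and ten edges. It is $J_4$-free when $H$ is the complement of the Fano plane~\cite{BLM}, and $\{K_4^-,C_5\}$-free when $H$ is a single edge~\cite{FRV}. The densities are $2/7$, $1/2$ and $1/4$. Construction~\ref{conMR} is $C_5$-free~\cite{MR}. Apply Theorem~\ref{iterated}.
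\end{proof}

For two related problems the Tur\'an density is known. We have $\pi(C_5^-)=1/4$ by Lidick\'y, Mattes and Pfender~\cite{LMP} and by Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP1}, attained by the iterated blow-up of an edge. We have $\pi(K_4,C_5)=2\sqrt3-3$ by~\cite{BLLP2}, attained by Construction~\ref{conMR}. Theorem~\ref{iterated} and Proposition~\ref{trivial} therefore give the following.

\begin{corollary}
There are $c,C>0$ such that for all $m\geq3$,
\[ b_m(C_5^-)-\pi(C_5^-)\geq cm^{-12} \quad\text{and}\quad cm^{-12}\leq b_m(K_4,C_5)-\pi(K_4,C_5)\leq C/m. \]
\end{corollary}

\subsection{Complete 3-graphs}

For complete 3-graphs the size of the patch can be varied without lowering $d(W_t)$ at all, and this gives a better exponent. We find the patch by the following observation.

\begin{lemma}\label{alike}
Let $S$ be finite, and let $x,y,y'\in S$ be distinct, with $\nu(x)>0$ and $\nu(y)=\nu(y')>0$. Suppose that $(x,y)$ and $(x,y')$ have the same view, that $(x,x,y)\in E$, and that $(x,x,y')\notin E$. Then taking $\nu'=\nu$ and deleting the three orderings of $(x,x,y)$ gives a $2$-hidden patch with positive loss.
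\end{lemma}

\begin{proof}
Views of pairs and profiles are unchanged. Each deleted triple acquires the view of the corresponding ordering of $(x,x,y')$, which has the same probability. The loss is $3\nu(x)^2\nu(y)$.
\end{proof}

\begin{theorem}\label{cliques}
For every $\ell\geq4$ there is $c_\ell>0$ such that for all $m\geq3$,
\[ b_m(K_\ell)\geq1-\frac{4}{(\ell-1)^2}+c_\ell m^{-6}. \]
\end{theorem}

\begin{proof}
We give a $K_\ell$-free patch as in Lemma~\ref{alike}, in which $W_t$ has density $1-4/(\ell-1)^2$ for every $t$. The theorem then follows from Lemma~\ref{main} with $\gamma=3$, $A=0$ and the largest permitted $q$. A starred point below is a copy of the unstarred one and forms edges by the same rules. For $\ell=4,5$ the measures $\omega$ and $\nu$ are uniform.

\medskip\noindent\emph{The case $\ell=4$.} We use one of the constructions of Brown~\cite{Brown} and Kostochka~\cite{Kostochka}, in the language of Fon-der-Flaass~\cite{FdF}. With indices in $\mathbb Z_3$, let
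\[ O=\{x_0,x_1,x_2\}, \qquad S=\{z_0,z_1,z_2,x_0^*,x_1^*,x_2^*\}. \]
Orient the complete tripartite graph with parts $C_i=\{x_i,x_i^*,z_{i+1}\}$ by
\[ x_i\to x_{i-1}, \qquad x_i\to z_{i-1}, \qquad z_i\to x_i, \qquad z_i\to z_{i+1}. \]
A triple is a \emph{non-edge} if it lies in one part, or if one of its members sends arcs to both of the others.

Every four points contain a non-edge. This is clear if three of them lie in one part. If they meet all three parts, they span five arcs, so one of them sends two. If they split two and two between $C_i$ and $C_{i+1}$, then one sends two arcs unless they form a directed 4-cycle. That is impossible, since the out-neighbourhoods in $C_{i+1}$ of the points of $C_i$ are nested.

In $W_t$ every part, in-neighbourhood and out-neighbourhood has measure $1/3$. So each point forms non-edges with a proportion $1/9+1/9+2/9$ of the pairs, and $W_t$ is regular of density $5/9$.

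The pairs from $O$ forming a non-edge with $z_i$ are $x_{i-1}x_{i-1}$, $x_ix_i$ and $x_ix_{i+1}$, and the same is true of $x_i^*$. Each of the pairs $(z_0,z_1)$ and $(z_0,x_1^*)$ forms a non-edge with $x_0$ and with no other point of $O$. These two pairs thus have the same view. Finally, $(z_0,z_0,z_1)$ is an edge and $(z_0,z_0,x_1^*)$ is not.

\medskip\noindent\emph{The case $\ell=5$.} We use an unbalanced form of the construction of Keevash and Mubayi~\cite{Keevash}. With indices in $\mathbb Z_4$, let
\[ O=\{a_0,a_2\}, \qquad S=\{a_1,a_3,a_0^*,a_2^*\}, \]
and let the non-edges be the triples $a_ia_ia_i$ and $a_ia_ia_{i+1}$. A complete subgraph uses $a_i$ at most twice, and if twice then it does not use $a_{i+1}$. So it has at most four vertices.

In $W_t$ the total weights of $a_0,a_1,a_2,a_3$ are $p,z,p,z$, where $p+z=1/2$. Each point forms non-edges with a proportion $(p+z)^2$ of the pairs, so $W_t$ is regular of density $3/4$.

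The only pair from $O$ forming a non-edge with $a_3$ is $a_2a_2$, and the same is true of $a_2^*$. The pairs $(a_1,a_3)$ and $(a_1,a_2^*)$ form edges with both points of $O$, so they have the same view. Finally, $(a_1,a_1,a_3)$ is an edge and $(a_1,a_1,a_2^*)$ is not.

\medskip\noindent\emph{The case $\ell\geq6$.} Take the patch for $\ell-2$ and scale $\omega$ and $\nu$ by $(\ell-3)/(\ell-1)$. Add a point $w$ to $O$ and a copy $w^*$ to $S$, each of weight $2/(\ell-1)$. The only additional non-edge is $www$. Complete subgraphs gain at most two vertices, and the non-edges have density
\[ \frac{4(\ell-3)+8}{(\ell-1)^3}=\frac{4}{(\ell-1)^2}. \]
The hypotheses of Lemma~\ref{alike} continue to hold.
\end{proof}

\subsection{3-graphs with independent neighbourhoods}

Falgas-Ravry and Vaughan~\cite{FRV} conjectured that $F_{3,2}$-free 3-graphs with bipartite links have density at most $1/4+o(1)$, and that the following construction is the stable extremal one.

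\begin{construction}[Frankl, F\"uredi~\cite{FF}]\label{circle}
Three points of the circle $\mathbb R/\mathbb Z$ form an edge if the triangle they span contains the centre in its interior.
\end{construction}

This construction has bipartite links and is $F_{3,2}$-free~\cite{FF,FRV}. Here the patch changes the measure instead of the edges.

\begin{theorem}\label{geom}
For some $c>0$ and all $m\geq3$,
\[ b_m(\text{\textnormal{odd cycle in link}},F_{3,2})\geq1/4+cm^{-6}. \]
\end{theorem}

\begin{proof}
Write $x\to y$ if $y-x\in(0,1/2)$. For a measure without atoms, almost every triple is an edge precisely when it is a directed triangle. Let $\Delta(x)$ be the out-degree of $x$ minus its in-degree. Then $\E\Delta=0$, and each transitive triple has exactly one source, so the density is
\begin{equation}\label{goodman}
1-3\E\Bigl(\frac{1+\Delta}{2}\Bigr)^2=\frac14-\frac34\E\Delta^2 .
\end{equation}

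Let $S$ consist of the arcs $X=(0,1/4)$ and $Y=(1/2,3/4)$, each parametrised linearly by $u\in(0,1)$. Let $O=(1/4,1/2)\cup(3/4,1)$, let $\omega$ and $\nu$ be uniform, and let $E'=E$. Put $\psi(u)=\sin(2\pi u)/(4\pi)$. The measure $\nu'$ gives mass $1/2$ to each arc, and under it $u$ has distribution function $F(u)=u+\psi(u)$ on $X$ and $G(u)=u-\psi(u)$ on $Y$. Note that $F'$ and $G'$ take values in $[1/2,3/2]$.

In $W_t$ we have $\Delta=0$, so $d(W_t)=1/4$. In $W'_t$ we have $\Delta=0$ on $O$, $\Delta=-2t\psi(u)$ on $X$ and $\Delta=2t\psi(u)$ on $Y$. By (\ref{goodman}), the loss is $3\int_0^1\psi^2>0$.

All points of $X$ have the same link in $O$, as do all points of $Y$. Two points of the same arc form no edge with $O$. The view of a pair with one point in each arc depends only on which point has the smaller parameter. The new probability that this is the point of $X$ is
\[ \int_0^1F\,dG=\frac12+2\int_0^1\psi=\frac12, \]
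so (H1) holds.

The old profile of a point is determined by its arc and its parameter $u$. The new profile is the same function of its arc and of $G(u)$ on $X$, or $F(u)$ on $Y$. Under $\nu'$ these variables have densities $F'/G'$ and $G'/F'$, both at most $3$. This gives (H2) with constant $3$. Since $\nu'\leq\frac32\nu$, (H3) holds with constant $27/8$. Apply Lemma~\ref{main} with $\gamma=3$ and $A=0$.
\end{proof}

\subsection{Assuming regularity}

Razborov's differential method~\cite{Raz07} shows that an extremal limit is regular. To prove $\pi(\F)\leq\alpha$, it is therefore enough to find an identity
\begin{equation}\label{reg}
\alpha-d(W)=\Sigma(W)+\Lambda(W), \qquad \Lambda(W)=\E_v\bigl[(\deg_W(v)-d(W))\,g(W;v)\bigr],
\end{equation}
valid in all $\F$-free models. Here $\Sigma$ is a sum of squares as in (\ref{sos}), and $g$ is an arbitrary flag function with one root. Multipliers with more roots reduce to this case by averaging over the other roots.

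\begin{theorem}\label{diff}
Let $(\F,\alpha)$ be one of the four problems in Theorem~\ref{four}, or $(K_4,5/9)$, or $(K_5,3/4)$, or the problem in Theorem~\ref{geom}, with $\alpha$ the conjectured density. Then there is no identity (\ref{reg}), of any order.
\end{theorem}

\begin{proof}
Suppose there is one. Take the patches constructed above, with $q\to0$. Their constants $K$ and $\beta$ do not depend on $q$, and neither will the implied constants below.

The model $W_q$ is regular of density $\alpha$. For Construction~\ref{conH} this is because each of our three 3-graphs $H$ is vertex-transitive, and for the circle it follows from the antipodal symmetry of the measure. We checked it directly in the other cases. Hence $\Sigma(W_q)=0$, and Lemma~\ref{compare} gives $\Sigma(W'_q)=O(q^4)$. By (\ref{loss}) and (\ref{reg}),
\begin{equation}\label{lam}
\Lambda(W'_q)=\beta q^3+O(q^4).
\end{equation}

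We claim that $g(W_q;v)=g_0+O(q)$ for almost all $v$, where $g_0$ does not depend on $v$. Given this, apply the matching from the proof of Lemma~\ref{compare}, with $j=0$ and $j=1$, to $g$ and to the degree. It shows that $g(W'_q;v)=g_0+O(q)$ almost everywhere. It also shows that the degree in $W'_q$ is $\alpha$ on $O$ and $\alpha+O(q^2)$ on $S$. Therefore
\[ \E_v\bigl|\deg_{W'_q}(v)-d(W'_q)\bigr|=O(q^3). \]
Subtracting a constant from $g$ does not change $\Lambda$, so $\Lambda(W'_q)=O(q^4)$. This contradicts (\ref{lam}).

It remains to prove the claim. In Construction~\ref{conH} the measure-preserving automorphisms act transitively, so $g$ is constant. The same applies to the circle, since $W_q$ is the uniform circle after a reparametrisation commuting with the antipodal map. For $K_4$ and $K_5$, all the free points of $g$ lie in $O$ with probability $1-O(q)$. Every point of $S$ has the same link in $O$ as some point of $O$, and the automorphisms of the model on $O$ act transitively. So the claim holds here too.

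For Construction~\ref{conMR} we have $W_q=W$. Let $\bar g$ be the mean of $g(W;\cdot)$, and put $\eta_j=(g(W;j)-\bar g)\mu_j$, so that $\sum_j\eta_j=0$. Write
\[ \kappa(i,j)=\mu\{k:(i,j,k)\in E\}, \qquad \theta_i=\sum_j\kappa(i,j)\eta_j . \]
Move mass $\tau$ from a point $i'$ to a point $i$, where $|\tau|$ is small, and differentiate (\ref{reg}) at $\tau=0$. The left side has derivative zero by regularity. So does $\Sigma$, which is nonnegative and vanishes at $\tau=0$. The derivative of $\Lambda$ is $2(\theta_i-\theta_{i'})$, so $\theta$ is constant. As $\sum_i\mu_i\theta_i=\alpha\sum_j\eta_j=0$, we get $\theta=0$.

Now $\kappa(i,i)=\rho^i$, and $\kappa(i,j)=\mu_i$ for $j>i$. If $i$ were the least index with $\eta_i\neq0$, then
\[ \theta_i=(\rho^i-\mu_i)\eta_i=\rho^{i-1}(2\rho-1)\eta_i\neq0. \]
Hence $\eta=0$, and $g$ is constant.
\end{proof}

\section{Concluding remarks}

\subsection{The scope of the barrier}

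The heuristics in~\cite{FRV} appeal to instability in some problems, and to the large number of subgraphs of an iterated blow-up in the others. Our proofs find a single local cause. In each case a small part of the construction can be made worse without changing, beyond a constant factor, anything that a square can detect at third order.

The lower bounds use nothing about $\F$ except that the construction is $\F$-free. Forbidding further subgraphs therefore cannot help, as long as the construction survives.

Our constants are very small, and say nothing useful about $m=7$ or $m=8$. Asymptotically, however, the bounds are severe. For the open problems considered here every tripartite 3-graph is admissible, so there are at least $2^{\lfloor m/3\rfloor^3}/m!$ admissible graphs of order $m$. Coming within $\varepsilon$ of $5/9$ for $K_4$ thus takes a program with $\exp(\Omega(\varepsilon^{-1/2}))$ admissible graphs. Coming within $\varepsilon$ of $2/7$ for $K_4^-$ takes $\exp(\Omega(\varepsilon^{-1/4}))$.

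Two approaches are not excluded. One is to combine an inexact flag algebra bound with stability and induction, as in~\cite{BLLP1,BLLP2,LMP}. The other is to add structure on pairs. Indeed, (\ref{goodman}) is an exact sum of squares for tournaments, even though the iterated blow-up of an edge is extremal for it. The orientation reveals what our patches keep hidden.

\subsection{Further open problems}

We do not expect our exponents to be best possible.

\begin{question}
What is the order of magnitude of $b_m(K_4,C_5)-\pi(K_4,C_5)$?
\end{question}

Our bounds compare $b_m$ with the conjectured density. Should a conjecture be false, they leave open the possibility of an exact proof of the true value.

\begin{question}
Is $b_m(K_4^-)>\pi(K_4^-)$ for every $m$, whatever the value of $\pi(K_4^-)$?
\end{question}

Theorem~\ref{diff} excludes exact identities but gives no rate, because the term $\Lambda$ allows $\Sigma$ to be arbitrarily large on irregular models.

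\begin{question}
Do the polynomial lower bounds persist when regularity may be assumed?
\end{question}

\subsection{Summary of results and constructions}

\begin{center}
{\small
\begin{tabular}{p{3.2cm} p{2.9cm} p{1.9cm} p{5cm}}
\hline
Forbidden graphs & Density $\alpha$ of the construction & $b_m-\alpha$ is at least & Construction \\
\hline
$K_4^-$ & $2/7$ & $cm^{-12}$ & Iterated blow-up of $H_6$. \\
$J_4$ & $1/2$ & $cm^{-12}$ & Iterated Fano complement. \\
$K_4^-,\ C_5$ & $1/4$ & $cm^{-12}$ & Iterated blow-up of an edge. \\
$C_5^-$ & $1/4$ ($=\pi$) & $cm^{-12}$ & Iterated blow-up of an edge. \\
$C_5$ & $2\sqrt3-3$ & $cm^{-12}$ & Construction~\ref{conMR}. \\
$K_4,\ C_5$ & $2\sqrt3-3$ ($=\pi$) & $cm^{-12}$ & Construction~\ref{conMR}. \\
$K_4$ & $5/9$ & $cm^{-6}$ & Brown, Kostochka. \\
$K_5$ & $3/4$ & $cm^{-6}$ & Keevash, Mubayi. \\
$F_{3,2}$, odd cycle in link & $1/4$ & $cm^{-6}$ & Construction~\ref{circle}. \\
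\hline
\end{tabular}}
\end{center}

\end{document}
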